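\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[The Fisher--Stefan model with a receding front]
{Long-time behavior of the Fisher--Stefan model with a receding front: blow-up at the critical coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a reaction-diffusion equation whose free boundary retreats according to a Stefan condition with coefficient $\mu>0$. For logistic growth in one dimension, McCue, El-Hachem and Simpson conjectured that the front speed blows up in infinite time when $\mu=1$. We prove this conjecture and determine the rate. Our results cover radial solutions in every dimension $N$ and reactions $f$ of monostable, combustion or bistable type. If $\mu<1$, solutions converge to a receding semi-wave, and if $\mu>1$, they blow up in finite time. If $\mu=1$ and the initial density tends exponentially to the carrying capacity, the front $s(t)$ satisfies $s'\sim Ae^{\gamma t}s^{N-1}$, where $\gamma=\int_0^1f(u)(1-u)^{-1}du$. Hence it grows exponentially for $N=1$ and doubly exponentially for $N=2$, and it reaches infinity in finite time for $N\ge3$. In one dimension we also find the exact rate for lower initial densities.
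\end{abstract}

\maketitle

\section{Introduction}

The range of a population can contract even though its members move and reproduce. Such retreats have been observed in insects, plants and mammals; see \cite{EMS} and the references therein. The Fisher--KPP equation produces only invading fronts, and its solutions have no sharp edge. Models with a free boundary remove both restrictions.

Du and Lin \cite{DuLin} introduced the problem
\begin{equation}\label{FS}
\left\{
\begin{array}{ll}
u_t=u_{xx}+u(1-u), & t>0,\ 0<x<h(t),\\
u_x(t,0)=0=u(t,h(t)), & t>0,\\
h'(t)=-\kappa u_x(t,h(t)), & t>0,
\end{array}\right.
\end{equation}
now often called the Fisher--Stefan model. For $\kappa>0$ the front advances and the dynamics are well understood. The population either vanishes or spreads, and a spreading solution converges to a semi-wave \cite{DuLin,DuLou,DMZ}; see also \cite{BHM}.

El-Hachem, McCue and Simpson \cite{EMS} proposed to describe recession by taking $\kappa<0$. They found receding waves for $-1<\kappa<0$, with speeds that diverge as $\kappa\to-1$. Related waves were studied in \cite{Fa}, and their transverse instability in \cite{TS}. In \cite{MES}, McCue, El-Hachem and Simpson considered \eqref{FS} on a very long interval, in effect on the half-line $x<h(t)$. Their computations show convergence to the wave for $-1<\kappa<0$ and finite-time blow-up of the front speed for $\kappa<-1$. For the remaining value they made the following conjecture \cite[Section 2.3]{MES}.

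\smallskip
\noindent{\bf Conjecture.} {\it If $\kappa=-1$, the solution blows up in infinite time.}
\smallskip

As far as we know, none of these three statements has been proved, and the rate of acceleration has not been determined; see the review \cite{SM}. Convergence to a receding wave was proved by Cao, Du and Ni \cite{CDN} for a different model, in which a positive density is prescribed at the front.

Without the reaction term, \eqref{FS} with $\kappa<0$ is the supercooled Stefan problem. Its singularities have been studied extensively \cite{Sh,FP,HV,DNS}, and we refer to \cite{RX,BH} for the long-time motion of its front. At the critical coefficient that problem has travelling waves of every speed, and the deficit $\int(1-u)\,dx$ is conserved. The reaction term destroys both properties. Moreover, the free boundary comparison principle of \cite{DuLin} is not available, because a larger density drives the front back faster.

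We reverse the orientation, put $\mu=-\kappa>0$, and allow any dimension $N\ge1$. The population occupies the exterior of a growing ball:
\begin{equation}\label{p}
\left\{
\begin{array}{ll}
u_t=\Delta u+f(u), & t>0,\ r>s(t),\\
u(t,s(t))=0, & t>0,\\
s'(t)=\mu u_r(t,s(t)), & t>0,\\
s(0)=s_0>0,\ \ u(0,r)=u_0(r), & r\ge s_0.
\end{array}\right.
\tag{$P$}
\end{equation}
Here $\Delta=\partial_r^2+\frac{N-1}{r}\partial_r$. The case $N=1$, $f(u)=u(1-u)$ is the half-line problem of \cite{MES}. We assume throughout that

\smallskip
{\bf (H)}\quad $f\in C^\infty([0,1])$, $f(0)=f(1)=0>f'(1)$, and $V(u):=\int_u^1f>0$ for $0\le u<1$.
\smallskip

\noindent This includes monostable and combustion nonlinearities, as well as bistable ones (strong Allee effect) with $\int_0^1f>0$. Let $\theta$ be the largest zero of $f$ in $[0,1)$. The initial function is taken from
\[
\mathscr X(s_0):=\Big\{\phi\in BUC^1([s_0,\infty)):\ \phi(s_0)=0,\ 0\le\phi\le1,\ \liminf_{r\to\infty}\phi(r)>\theta\Big\},
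\]
where $BUC^1$ means that $\phi$ and $\phi'$ are bounded and uniformly continuous. For the exact rates we use the following condition, in which $\ell\in(\theta,1]$:
\begin{equation}\label{D}
|u_0(r)-\ell|\le Ce^{-\lambda_0r}\quad\mbox{for some }C,\lambda_0>0.\tag{$D_\ell$}
\end{equation}

Our first goal is to classify the dynamics of \eqref{p} in terms of $\mu$, and our second is to describe the critical case precisely. By Section 2, \eqref{p} has a unique classical solution on a maximal interval $[0,T)$, and $s'>0$ for $t>0$. We distinguish the following behaviors:
\begin{itemize}
\item {\bf steady retreat}: $T=\infty$ and $s'(t)$ has a finite positive limit;
\item {\bf infinite-time blow-up}: $T=\infty$ and $s'(t)\to\infty$;
\item {\bf finite-time blow-up}: $T<\infty$ and $\limsup_{t\to T}s'(t)=\infty$;
\item {\bf escape}: finite-time blow-up with $s(t)\to\infty$ as $t\to T$.
\end{itemize}
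We also show in Section 2 that the semi-wave problem
\begin{equation}\label{sw}
q''+cq'+f(q)=0,\ \ q'\ge0\ \mbox{ in }(0,\infty),\qquad q(0)=0,\ \ q(\infty)=1,\ \ \mu q'(0)=c
\end{equation}
is solvable if and only if $\mu<1$, and that its solution $(c^*,q_{c^*})$ is then unique.

\begin{thm}\label{thm1}
Assume {\bf (H)} and let $u_0\in\mathscr X(s_0)$.
\begin{itemize}
\item[(I)] (Subcritical case) If $0<\mu<1$, then steady retreat happens, and
\[
\lim_{t\to\infty}s'(t)=c^*,\qquad\lim_{t\to\infty}\sup_{r\ge s(t)}|u(t,r)-q_{c^*}(r-s(t))|=0.
\]
\item[(II)] (Critical case) Let $\mu=1$.
\begin{itemize}
\item[(i)] If $N\le2$, then infinite-time blow-up happens.
\item[(ii)] If $N\ge3$, then either infinite-time blow-up or escape happens. The former occurs if $\sup u_0<1$, and the latter if $(D_1)$ holds.
\end{itemize}
\item[(III)] (Supercritical case) If $\mu>1$, then finite-time blow-up happens. If in addition $\liminf_{r\to\infty}u_0>1/\mu$, then $s$ stays bounded.
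\end{itemize}
\end{thm}

Part (II)(i) proves the conjecture, and (II)(ii) shows that its analogue fails in dimension three and higher. The rates involve the two constants
\[
\beta:=-f'(1)>0,\qquad\gamma:=\int_0^1\frac{f(u)}{1-u}\,du=V(0)+\int_0^1\frac{V(u)}{(1-u)^2}\,du>0.
\]
We write $a\sim b$ if $a/b\to1$ as $t\to T$.

\begin{thm}\label{thm2}
Assume {\bf (H)}, $\mu=1$ and $u_0\in\mathscr X(s_0)$. Then the limit
\[
A:=\lim_{t\to T}s'(t)\,s(t)^{1-N}e^{-\gamma t}\in[0,\infty)
\]
exists. If $T=\infty$, then $s'$ grows at least exponentially and
\begin{equation}\label{prof}
\lim_{t\to\infty}\sup_{r\ge s(t)}\big|u(t,r)-\big(1-e^{-s'(t)(r-s(t))}\big)\big|=0.
\end{equation}
If $(D_1)$ holds, then $A>0$, and
\begin{itemize}
\item[(i)] for $N=1$, $s(t)\sim(A/\gamma)e^{\gamma t}$;
\item[(ii)] for $N=2$, $\log s(t)\sim(A/\gamma)e^{\gamma t}$;
\item[(iii)] for $N\ge3$, $T<\infty$ and $s(t)\sim[(N-2)Ae^{\gamma T}(T-t)]^{-1/(N-2)}$.
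\end{itemize}
\end{thm}

If $\ell<1$, the front runs into a population that has not yet reached the carrying capacity, and this may slow it down. Define $Y$ by
\begin{equation}\label{Y}
Y'=f(Y),\qquad Y(0)=\ell.
\end{equation}
For $\ell\in(\theta,1)$ the limit $B:=\lim_{t\to\infty}e^{\beta t}(1-Y(t))$ exists and is positive.

\begin{thm}\label{thm3}
Assume {\bf (H)}, $\mu=1$, $N=1$ and $u_0\in\mathscr X(s_0)$. If \eqref{D} holds with $\ell<1$, then
\[
s'(t)\sim\left\{
\begin{array}{ll}
Ae^{\gamma t},\ \mbox{ with }A>0, & \mbox{if }\beta>2\gamma,\\[1mm]
(2Bt)^{-1/2}e^{\gamma t}, & \mbox{if }\beta=2\gamma,\\[1mm]
\big(\frac{2\gamma-\beta}{2B}\big)^{1/2}e^{\beta t/2}, & \mbox{if }\beta<2\gamma.
\end{array}\right.
\]
For arbitrary $u_0\in\mathscr X(s_0)$ and large $t$, $s'(t)$ is bounded below by a positive multiple of $e^{\gamma t}$, $t^{-1/2}e^{\gamma t}$ or $e^{\beta t/2}$, respectively.
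\end{thm}

The logistic term has $\beta=1$ and $\gamma=1/2$, so it lies exactly on the borderline. In the setting of the conjecture, every solution therefore satisfies
\[
C^{-1}t^{-1/2}e^{t/2}\le s'(t)\le Ce^{t/2}\quad\mbox{for large }t.
\]
Both orders are attained, since under \eqref{D}
\begin{equation}\label{logi}
s'(t)\sim Ae^{t/2}\ \mbox{ if }\ell=1,\qquad s'(t)\sim\sqrt{\frac{\ell}{2(1-\ell)t}}\;e^{t/2}\ \mbox{ if }0<\ell<1.
\end{equation}

Section 2 contains the existence theory and a comparison of solutions with semi-waves. Section 3 treats $\mu\neq1$. Section 4 treats $\mu=1$ by means of an estimate of Li--Yau type for $1-u$, which is compatible with the Stefan condition at this value of $\mu$. Section 5 discusses the results.

\section{Some preliminary results}

We extend $f$ to a smooth function with compact support in $\R$, and write
\[
K:=\sup|f'|,\qquad n:=N-1,\qquad c(t):=s'(t).
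\]
The letter $C$ denotes positive constants which may depend on $f,N,\mu,s_0,u_0$, but not on $t$ or $r$. In the moving frame $z=r-s(t)$, the function $v(t,z):=u(t,s(t)+z)$ satisfies
\begin{equation}\label{v}
v_t=v_{zz}+a(t,z)v_z+f(v)\ \ (z>0),\qquad v(t,0)=0,\qquad c(t)=\mu v_z(t,0),
\end{equation}
where $a:=c+n/(s+z)$. Note that $c\le a\le c+n/s$.

\subsection{Comparison principle}
All our comparisons are made with the curve $s$ regarded as given.

\begin{lem}\label{mp}
Let $s\in C^1([t_1,t_2])$ be positive, and let $D=\{t_1<t\le t_2,\ r>s(t)\}$. Suppose that $\varphi\in C^{1,2}(D)$ is bounded above, that $\varphi_t-\Delta\varphi\le C\varphi$ wherever $\varphi>0$, and that $\limsup\varphi\le0$ at every point of the parabolic boundary of $D$. Then $\varphi\le0$ in $D$.
\end{lem}

\begin{proof}
For $\delta>0$, the function $\psi=\delta e^{(C+2N+1)t}(1+r^2)$ satisfies $\psi_t-\Delta\psi>C\psi$. Hence there is no first point at which $\varphi$ touches $\psi$. Let $\delta\to0$.
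\end{proof}

Applied to differences, this gives the usual comparison of upper and lower solutions of the equation in \eqref{v}. As usual, lower solutions may have convex corners.

\subsection{Existence and continuation}

\begin{lem}\label{ex}
For $u_0\in\mathscr X(s_0)$, problem \eqref{p} has a unique maximal solution with $v\in C([0,T);BUC^1)$ and $s\in C^1([0,T))$. It is smooth for $t>0$, and all derivatives of $v$ are bounded on $[t_1,t_2]\times[0,\infty)$ if $0<t_1<t_2<T$. For $t,z>0$ we have $0<v<1$ and $c>0$. If $T<\infty$, then $\limsup_{t\to T}c(t)=\infty$.
\end{lem}

\begin{proof}
Let $\mathcal B=\{\phi\in BUC^1([0,\infty)):\phi(0)=0\}$. The Dirichlet heat semigroup on the half-line is strongly continuous on $\mathcal B$, and it maps $L^\infty$ into $\mathcal B$ with norm at most $C(1+t^{-1/2})$. The map
\[
(v,s)\mapsto\Big(\Big[\mu v_z(0)+\frac n{s+z}\Big]v_z+f(v),\ \mu v_z(0)\Big)
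\]
into $L^\infty\times\R$ is Lipschitz on bounded subsets of $\mathcal B\times[s_0/2,\infty)$. The contraction mapping theorem, applied to Duhamel's formula, gives a unique local solution. It continues as long as $\|v\|_{\mathcal B}$ is bounded and $s\ge s_0$.

The $L^p$ estimates make $v_z$, and hence $c$, H\"older continuous for $t>0$. Repeated use of the Schauder estimates \cite{LSU} then gives the stated smoothness. The strong maximum principle and the Hopf lemma give $0<v<1$ and $c>0$. Finally,
\[
(u_r)_t=\Delta u_r+(f'(u)-nr^{-2})u_r,
\]
so Lemma \ref{mp} yields $|u_r|\le e^{Kt}\max\{\|u_0'\|_\infty,\ \mu^{-1}\sup_{[0,t]}c\}$. This proves the last assertion.
\end{proof}

\begin{lem}\label{bd}
Suppose that $v\le m_0<1/\mu$ on $[t_0,T)\times[0,1]$ for some $t_0\in[0,T)$. Then $c$ is bounded and $T=\infty$. In particular:
\begin{itemize}
\item[(i)] if $\mu<1$, then $T=\infty$ and $c$ is bounded;
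\item[(ii)] if $\mu=1$ and $T<\infty$, then $\sup u_0=1$ and $s(t)\to\infty$ as $t\to T$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $m_1\in(m_0,1/\mu)$. Put $Q(z)=m_1(1-e^{-\nu z})$ and $k=\nu-1-n/s_0$, and define $z_\nu$ by $Q(z_\nu)=m_0$. For large $\nu$ we have
\[
z_\nu\le1,\qquad v(t_0,\cdot)\le Q\ \mbox{ on }[0,z_\nu],\qquad k>\max\{\mu m_1\nu,\ c(t_0)\}.
\]
As long as $c\le k$, we have $a\le\nu-1$. If $\nu$ is large, it follows that
\[
Q''+aQ'+f(Q)\le-\nu(m_1-m_0)+\sup|f|\le0\quad\mbox{on }[0,z_\nu].
\]
Thus $v\le Q$ on $[0,z_\nu]$, and so $c\le\mu Q'(0)=\mu m_1\nu<k$. Hence $c$ never reaches $k$ after $t_0$, and $T=\infty$ by Lemma \ref{ex}. Taking $m_0=1$ gives (i).

Let $\mu=1$ and $T<\infty$. If $\sup u_0<1$, then $1-u\ge(1-\sup u_0)e^{-KT}$, which contradicts the first part. Next, let $\chi\not\equiv0$ be continuous, radial and supported in $\{|x|<s_0\}\subset\R^N$, with $0\le\chi\le1$. Lemma \ref{mp} gives $1-u\ge e^{-Kt}e^{t\Delta}\chi$. If $s$ were bounded, $1-v$ would have a positive lower bound on $[T/2,T)\times[0,1]$, which is again a contradiction.
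\end{proof}

\subsection{Semi-waves}

\begin{lem}\label{wave}
For every $k\ge0$ the problem
\[
q''+kq'+f(q)=0\ \mbox{ in }(0,\infty),\qquad q(0)=0,\quad q(\infty)=1
\]
has a unique nondecreasing solution $q_k$. Both $q_k\in L^\infty(0,\infty)$ and $p(k):=q_k'(0)$ depend continuously on $k$. Moreover, $p(k)/k$ is strictly decreasing for $k>0$, and
\begin{equation}\label{pk}
k<p(k)\le k+\sqrt{2V_m},\qquad V_m:=\max_{[0,1]}V.
\end{equation}
\end{lem}

\begin{proof}
The point $(1,0)$ is a saddle in the $(q,q')$ plane, and a solution must lie on the branch of its stable manifold with $q<1$. On this branch $\frac12q'^2-V(q)$ is nonincreasing and tends to $0$. Thus $q'\ge\sqrt{2V(q)}>0$ as long as $0\le q<1$, and the branch, followed backward, crosses $q=0$ transversally. This gives existence and uniqueness. Continuity in $k$ follows from the stable manifold theorem, and it is uniform in $z$ because the $q_k$ are monotone.

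Write $q_k'=P_k(q_k)$ and $I(u)=\int_u^1P_k$. Then $P_k^2=2V+2kI$, which gives \eqref{pk} for $k=0$. For $k>0$ it gives
\[
-\big(\sqrt{2kI}\big)'>k,\qquad-\big(\sqrt{2V_m+2kI}\big)'\le k,
\]
and integration over $(0,1)$ proves \eqref{pk}. Finally, $\Pi_k=P_k/k$ satisfies
\[
\Pi_k^2(u)=\frac{2V(u)}{k^2}+2\int_u^1\Pi_k,\qquad\lim_{u\to1}\frac{\Pi_k(u)}{1-u}=\frac{1+\sqrt{1+4\beta/k^2}}2.
\]
If $k_1<k_2$, the second relation gives $\Pi_{k_1}>\Pi_{k_2}$ near $1$. The first one excludes a largest point of $[0,1)$ at which the two functions agree. Hence $\Pi_{k_1}(0)>\Pi_{k_2}(0)$.
\end{proof}

Consequently, if $\mu\ge1$, then $\mu p(k)>k$ for all $k\ge0$. If $\mu<1$, there is a unique $c^*>0$ with $\mu p(c^*)=c^*$, and $\mu p(k)-k$ has the sign of $c^*-k$. This proves our claim about \eqref{sw}.

\subsection{Estimates away from the front}
Part (i) of the next lemma uses a moving lower solution in the manner of Aronson and Weinberger \cite{AW}.

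\begin{lem}\label{far}
{\rm(i)} Let $T=\infty$ and let $m<1$ be close to $1$. There are $l>0$ and a nondecreasing function $\phi\in C^{1,1}([0,\infty))$ such that
\[
\phi(0)=0,\qquad\phi=m\ \mbox{ on }[l,\infty),\qquad\phi''+f(\phi)\ge0,
\]
and $v(t,\cdot)\ge\phi$ for all large $t$.

{\rm(ii)} Let $\ell\in(\theta,1]$ and let $Y$ solve \eqref{Y}. Suppose that $\pm(\ell-u_0)\le Ce^{-\lambda_0r}$ for one choice of sign. Then there are $C_0\ge1$ and $\lambda>0$ such that, with the same sign,
\[
\pm(Y(t)-v(t,z))\le C_0e^{-\lambda z}\quad\mbox{for }0\le t<T,\ z\ge0.
\]
\end{lem}

\begin{proof}
The function $W=Y-v$ satisfies $|W|\le1$ and
\begin{equation}\label{W}
W_t=W_{zz}+aW_z+bW,\qquad b=\int_0^1f'(v+\xi W)\,d\xi\in[-K,K].
\end{equation}
Since $a\ge0$, comparison gives
\begin{equation}\label{crude}
\pm W\le Ce^{(K+\lambda_0^2)t-\lambda_0z}
\end{equation}
under the hypothesis of (ii). This proves (ii) on bounded time intervals.

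For $m$ close to $1$ we have $f>0$ on $[m,1)$ and $V>V(m)$ on $[0,m)$. Solve $\phi''-\delta\phi'+f(\phi)=0$ backward from $(\phi,\phi')=(m,0)$. If $\delta=0$, then $\frac12\phi'^2=V(\phi)-V(m)$, so the solution is monotone and reaches $0$ with positive slope. The same holds for a small $\delta>0$, which we fix. Translate $\phi$ so that $\phi(0)=0$ and $\phi(l)=m$, and extend it by $0$ to the left and by $m$ to the right.

Choose $\ell\in(\theta,\liminf u_0)$, so that \eqref{crude} holds with the plus sign. Since $Y\to1$, there are $t_1$ and $z_1>0$ such that $v(t_1,z)\ge m$ for $z\ge z_1$. The function
\[
\phi\big(z-(z_1-\delta(t-t_1))_+\big)
\]
is a lower solution for $t\ge t_1$, because $a\ge0$ and $\phi'\ge0$. This proves (i).

To finish (ii) when $T=\infty$, take $m$ in (i) such that $f'\le-\beta/2$ on $[m,1]$. For some $t_2$ we have $b\le-\beta/2$ in $\{t\ge t_2,\ z\ge l\}$. In this region $C_0e^{-\lambda z}$ is an upper solution of \eqref{W} if $\lambda=\min\{\lambda_0,\sqrt{\beta/2}\}$. It remains to take $C_0$ large.
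\end{proof}

\subsection{A general comparison with semi-waves}

\begin{prop}\label{gen}
Let $T=\infty$ and $k\ge0$.
\begin{itemize}
\item[(i)] If $c(t)\ge k$ for large $t$, then
\[
\liminf_{t\to\infty}\inf_{z\ge0}(v-q_k)\ge0,\qquad\liminf_{t\to\infty}c(t)\ge\mu p(k).
\]
\item[(ii)] If $c(t)+n/s(t)\le k$ for large $t$, then
\[
\limsup_{t\to\infty}\sup_{z\ge0}(v-q_k)\le0,\qquad\limsup_{t\to\infty}c(t)\le\mu p(k).
\]
\end{itemize}
\end{prop}

\begin{proof}
Take $\phi$ from Lemma \ref{far}. Let $\underline v$ and $\overline v$ solve $v_t=v_{zz}+kv_z+f(v)$ with $v(t,0)=0$, starting at a large time from $\phi$ and from $1$, respectively. Comparison with translates shows that both are nondecreasing in $z$. Also $\underline v$ is nondecreasing in $t$, $\overline v$ is nonincreasing in $t$, and $\phi\le\underline v\le\overline v\le1$.

Each of them therefore converges in $C^1_{loc}([0,\infty))$ to a nondecreasing stationary solution. The value of this limit at infinity is a zero of $f$ in $[m,1]$, hence equals $1$. So both limits are $q_k$, and the convergence is uniform by monotonicity in $z$.

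In case (i) we have $a\ge k$, so $\underline v$ is a lower solution of \eqref{v} and $v\ge\underline v$. Both functions vanish at $z=0$, so $c\ge\mu\underline v_z(t,0)\to\mu p(k)$. In case (ii) we have $a\le k$, and the same argument applies to $\overline v$.
\end{proof}

\section{Noncritical coefficients: proof of Theorem \ref{thm1} (I) and (III)}

\subsection{A lower bound for the speed}

\begin{lem}\label{low}
Let $T=\infty$. If $\mu<1$, then $\liminf_{t\to\infty}c(t)\ge c^*$. If $\mu\ge1$, then $c(t)\to\infty$.
\end{lem}

\begin{proof}
Let $\underline c=\liminf c$. Proposition \ref{gen}(i) with $k=0$ gives $\underline c>0$. If $\underline c<\infty$, we let $k\uparrow\underline c$ and obtain $\underline c\ge\mu p(\underline c)$. By Lemma \ref{wave}, this forces $\mu<1$ and $\underline c\ge c^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} (I) and (III)}

(I) By Lemma \ref{bd}, $T=\infty$ and $\overline c=\limsup c$ is finite. By Lemma \ref{low}, $s\to\infty$, so Proposition \ref{gen}(ii) applies to every $k>\overline c$. Hence $\overline c\le\mu p(\overline c)$, that is, $\overline c\le c^*$. With Lemma \ref{low} this gives $c\to c^*$. Letting $k\to c^*$ in both parts of Proposition \ref{gen}, we obtain $v(t,\cdot)\to q_{c^*}$ uniformly.

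\smallskip
(III) We use an exponential moment, as is done for the integrate-and-fire equation in \cite{CCP}. For $\nu>0$ the function
\[
E(t)=\int_0^\infty(\mu v-1)e^{-\nu z}\,dz
\]
is bounded. Since $e^{-\nu z}/(s+z)$ decreases in $z$, integration by parts gives $\int_0^\infty v_ze^{-\nu z}(s+z)^{-1}dz\ge0$. Hence \eqref{v} yields
\begin{equation}\label{E}
E'\ge-c+(\nu^2+\nu c)\Big(E+\frac1\nu\Big)-\frac\mu\nu\sup|f|
=(\nu^2+\nu c)E+\nu-\frac\mu\nu\sup|f|.
\end{equation}
Suppose that $T=\infty$, and apply Lemma \ref{far}(i) with $m>1/\mu$. For a small fixed $\nu$ we get $E\ge(\mu m-1)/\nu-\mu l\ge1$ for large $t$. Then $E'\ge\nu c-C\to\infty$ by Lemma \ref{low}, which is impossible. So $T<\infty$, and $\limsup c=\infty$ by Lemma \ref{ex}.

If $\liminf u_0>1/\mu$, apply Lemma \ref{far}(ii) with $\max\{\theta,1/\mu\}<\ell<\liminf u_0$. It gives $v\ge\ell-C_0e^{-\lambda z}$, so $E\ge1$ on $[0,T)$ when $\nu$ is small. Integrating \eqref{E} shows that $s$ is bounded. \hfill$\Box$

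\section{The critical coefficient: proof of Theorems \ref{thm1} (II), \ref{thm2} and \ref{thm3}}

In this section $\mu=1$ and $\tau_0:=\min\{1,T/4\}$. We fix $\ell$ in one of two ways:
\begin{itemize}
\item[(a)] $u_0\in\mathscr X(s_0)$ is arbitrary and $\theta<\ell<\liminf_{r\to\infty}u_0$;
\item[(b)] $u_0\in\mathscr X(s_0)$ satisfies \eqref{D}.
\end{itemize}
With $Y$ as in \eqref{Y}, put
\[
w=1-u,\qquad\ve(t)=1-Y(t)\le Ce^{-\beta t},\qquad W=Y-u=w-\ve.
\]
We regard $w$ and $W$ as functions of $r$ or of $z=r-s(t)$, as convenient. By Lemma \ref{far}(ii),
\begin{equation}\label{tail}
W\le C_0e^{-\lambda z}\ \mbox{ in both cases},\qquad|W|\le C_0e^{-\lambda z}\ \mbox{ in case (b)}.
\end{equation}

\subsection{An estimate of Li--Yau type}
Let $L=-\log w\ge0$ and $g(L)=e^Lf(1-e^{-L})$. Since $f(1-w)/w$ is smooth on $[0,1]$, the function $g$ and its derivatives are bounded on $[0,\infty)$. We have $g(0)=0$, $|g|\le K$, and
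\begin{equation}\label{L}
w_t=\Delta w-g(L)w,\qquad L_t=\Delta L-L_r^2+g(L).
\end{equation}
Define
\[
G(L)=\int_0^\infty e^{-\xi}g'(L+\xi)\,d\xi.
\]
Then $G$ and $G'$ are bounded, and integration by parts gives
\begin{equation}\label{G}
G-G'=g',\qquad G(0)=\int_0^\infty f(1-e^{-\xi})\,d\xi=\gamma.
\end{equation}
We study the quantities
\[
X:=\Delta L-G(L)+\gamma,\qquad R(t):=c(t)s(t)^{-n}e^{-\gamma t}.
\]
The interior argument below is that of Li and Yau \cite{LY}, with the correction $G$ chosen to cancel a gradient term. Estimates of this type were used for the critical Keller--Segel system in \cite{EFS}.

\begin{lem}\label{LY}
For $0<t<T$,
\begin{equation}\label{id}
X(t,s(t))=0,\qquad\frac{R'(t)}{R(t)}=\frac{X_r(t,s(t))}{c(t)}.
\end{equation}
For $2\tau_0\le t<T$ and $z\ge0$,
\begin{equation}\label{LYb}
X\le C_1,\qquad w\ge e^{-c(t)z-Cz^2}.
\end{equation}
\end{lem}

\begin{proof}
On the front $L=0$, and $L_r=u_r=c$ because $\mu=1$. Hence $L_t=-c^2$ there, and \eqref{L} gives $\Delta L=0$. So $X=0$ and $L_{rr}=-nc/s$ on the front. Differentiating $c=L_r(t,s(t))$ and using \eqref{L} and \eqref{G}, we find
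\[
c'=L_{rt}+cL_{rr}=(\Delta L)_r-cL_{rr}+g'(0)c=X_r+\frac{nc^2}s+\gamma c.
\]
This proves \eqref{id}.

Let $\cL=\partial_t-\Delta+2L_r\partial_r$, and let $D^2L$ be the Hessian of $L$ in $\R^N$. By \eqref{L},
\[
\cL(\Delta L)=-2|D^2L|^2+g'\Delta L+g''L_r^2,\qquad\cL(G(L))=G'g+(G'-G'')L_r^2.
\]
Since $G'-G''=g''$, we obtain
\[
\cL X=-2|D^2L|^2+g'\Delta L-G'g.
\]
Now $|D^2L|^2\ge(\Delta L)^2/N$, and $|\Delta L-X|+|g|\le C\min\{1,L\}$. Therefore
\begin{equation}\label{LX}
\cL X\le\frac{C_2^2-X^2}N\qquad\mbox{and}\qquad\cL X\le C(|X|+L).
\end{equation}

The drift $L_r$ may be unbounded, so we apply the maximum principle through the identity
\begin{equation}\label{conj}
(\partial_t-\Delta+g(L))(w\varphi)=w\,\cL\varphi.
\end{equation}
The function $w\Delta L=-\Delta w+w_r^2/w$, and hence $wX$, is bounded when $t$ lies in a compact subset of $(0,T)$. Indeed, $w$ has a positive lower bound for $z\le1$. For $z\ge1$, let $\Lambda$ bound $|w_r|$ and $|w_{rr}|$. Taylor's formula with increment $-w_r/\Lambda$ and the positivity of $w$ give $w_r^2\le2\Lambda w$.

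Put $\varphi=(t-\tau_0)(X-C_2)-N$ for $t\ge\tau_0$. It is negative at $t=\tau_0$ and on the front. Where $\varphi>0$ we have $X>C_2$, and \eqref{LX} gives
\[
\cL\varphi\le(X-C_2)-\frac{t-\tau_0}N(X-C_2)^2=-\frac{X-C_2}N\,\varphi\le0.
\]
By \eqref{conj} and Lemma \ref{mp}, $w\varphi\le0$. Thus $X\le C_1:=C_2+N/\tau_0$ for $t\ge2\tau_0$. In particular $(r^nL_r)_r\le Cr^n$. Integrating from the front gives $L_r\le c+Cz$, and a second integration completes the proof.
\end{proof}

\subsection{An upper bound for the acceleration}
In view of \eqref{id}, we need to bound the slope of $X$ at the front. We do so by comparing $wX$ with $u$. The constants must not depend on the speed of the front.

\begin{prop}\label{acc}
For $3\tau_0\le t<T$ and $0<\tau\le\tau_0$,
\begin{equation}\label{R1}
\frac{R'(t)}{R(t)}\le C\Big(\tau+\ve(t-\tau)+e^{-\lambda(s(t)-s(t-\tau))}\Big),
\end{equation}
where $C$ is independent of $t$ and $\tau$. In particular,
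\begin{equation}\label{R2}
R(t)\le e^{C(t-\sigma)}R(\sigma)\quad\mbox{for }3\tau_0\le\sigma\le t<T.
\end{equation}
\end{prop}

\begin{proof}
Let $t'=t-\tau$ and $D=\{(\sigma,r):t'<\sigma\le t,\ r>s(\sigma)\}$. Let $H$ and $U$ be the bounded solutions of the heat equation in $D$ which vanish on the front and start from $1$ and from $u(t',\cdot)$, respectively. By comparison,
\[
0\le U\le H,\qquad U\le e^Ku.
\]
We also have $H_r\ge0$. To see this, approximate the datum $1$ from below by smooth nondecreasing functions which vanish near $s(t')$ and equal $1$ for large $r$. For each approximating solution, the $r$-derivative is nonnegative on the parabolic boundary and solves $\varphi_\sigma=\Delta\varphi-nr^{-2}\varphi$. It is therefore nonnegative, and we pass to the limit.

\smallskip
{\bf Step 1.} We show that, at time $t$,
\begin{equation}\label{s1}
wX\le C(H-U+\tau u).
\end{equation}
Put $Z=wX$. Since $wL=-w\log w\le u$, it follows from \eqref{LX} and \eqref{conj} that
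\[
Z_\sigma-\Delta Z\le C_3(Z+u)\quad\mbox{wherever }Z>0.
\]
Moreover $Z=0$ on the front, and $Z\le C_1w$ at time $t'$ by \eqref{LYb}. Consider
\[
\Phi=C_1e^{C_3(\sigma-t')}(H-U)+\big(e^{(C_3+K)(\sigma-t')}-1\big)u\ge0.
\]
It equals $C_1w$ at time $t'$. Since $f(u)\ge-Ku$, it satisfies $\Phi_\sigma-\Delta\Phi\ge C_3(\Phi+u)$. Lemma \ref{mp} gives $Z\le\Phi$, which proves \eqref{s1}.

\smallskip
{\bf Step 2.} We compare $H$ with $U$. Let $\psi$ solve the heat equation in the whole of $\R^N$ for $\sigma>t'$, with
\[
\psi(t',x)=\big(Y(t')-C_0e^{-\lambda(|x|-s(t'))}\big)_+.
\]
This datum is radially nondecreasing and vanishes for $|x|\le s(t')$. By \eqref{tail}, it lies below $u(t',\cdot)$ for $|x|\ge s(t')$. Hence $\psi_r\ge0$ and
\[
(\partial_\sigma-\Delta)(H\psi)=-2H_r\psi_r\le0,
\]
so $H\psi\le U$ by Lemma \ref{mp}. Put $\psi_*=\psi(t,s(t))\in(0,1)$. At time $t$ we obtain
\begin{equation}\label{s2}
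H-U\le\frac{1-\psi_*}{\psi_*}\,U\le e^K\,\frac{1-\psi_*}{\psi_*}\,u.
\end{equation}

\smallskip
{\bf Step 3.} We combine \eqref{s1} and \eqref{s2}, divide by $r-s(t)$ and let $r\downarrow s(t)$. By \eqref{id},
\begin{equation}\label{s3}
\frac{R'(t)}{R(t)}\le C\Big(\tau+\frac{1-\psi_*}{\psi_*}\Big).
\end{equation}
Let $d=s(t)-s(t')\ge0$. Using $|x|\ge x_1$ in the heat kernel formula, we find
\[
\psi_*\ge\frac1{\sqrt{4\pi\tau}}\int_\R e^{-\xi^2/(4\tau)}\big(Y(t')-C_0e^{-\lambda(d+\xi)}\big)_+\,d\xi.
\]
For $\tau=\tau_0$ the right side has a positive lower bound independent of $t$, because $Y\ge\ell>0$. So \eqref{s3} gives $R'/R\le C$, which proves \eqref{R2}.

For any $\tau\le\tau_0$ we now have $R'/R\le C(\tau+1-\psi_*)$. This follows from \eqref{s3} if $\psi_*\ge1/2$, and from $R'/R\le C$ otherwise. Dropping the positive part in the last integral gives $1-\psi_*\le\ve(t')+C_0e^{\lambda^2\tau-\lambda d}$, and \eqref{R1} follows.
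\end{proof}

\subsection{Asymptotic profiles of global solutions}
Suppose that $T=\infty$. By Lemma \ref{low}, $c\to\infty$ and $s/t\to\infty$. By \eqref{R2},
\begin{equation}\label{logc}
\log c\le C(t+\log s)\quad\mbox{for large }t.
\end{equation}
Consequently
\[
\eta(t):=\Big(\frac1s+\frac1c\Big)\log c+\sqrt\ve\ \longrightarrow\ 0\quad\mbox{as }t\to\infty.
\]
We write $\widetilde W=\max\{W,0\}$ in case (a), and $\widetilde W=W$ in case (b).

\begin{lem}\label{layer}
If $T=\infty$, then for large $t$,
\begin{equation}\label{L1}
\sup_{z\ge0}|w-e^{-cz}|\le C\eta,\qquad\int_0^\infty|\widetilde W-e^{-cz}|\,(1+z)^n\,dz\le\frac{C\eta}c.
\end{equation}
\end{lem}

\begin{proof}
Here $c$, $s$, $\eta$ and $\ve$ are evaluated at $t$ unless another argument is shown. Let $d=(2/\lambda)\log c=o(s)$, and define $t'<t$ by $s(t')=s-d$. Then $t'\to\infty$ as $t\to\infty$, and \eqref{R2} gives
\[
c(\sigma)\ge c\,(1-d/s)^ne^{-C(t-\sigma)}\quad\mbox{for }t'\le\sigma\le t.
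\]
Integrating, we get $d\ge C^{-1}c\min\{t-t',1\}$. Since $d/c\to0$, it follows that
\[
t-t'\le Cd/c\le C\eta,\qquad c(\sigma)\ge k:=(1-C\eta)c\ \mbox{ on }[t',t].
\]
Because $a(\sigma,z)\ge c(\sigma)\ge k$, the functions
\[
\Phi_1=e^{K(\sigma-t')-kz},\qquad\Phi_2=C_0e^{(K+\lambda^2)(\sigma-t')-\lambda(z+s(\sigma)-s(t'))}
\]
are upper solutions of \eqref{W} on $[t',t]$. We have $0\le W\le1$ at $z=0$, and \eqref{tail} holds at time $t'$. Hence $W\le\Phi_1+\Phi_2$, and in case (b) also $W\ge-\Phi_2$. At time $t$ this gives
\begin{align*}
W&\le e^{-cz}+C\eta(1+cz)e^{-cz/2}+Cc^{-2}e^{-\lambda z},\\
W&\ge-Cc^{-2}e^{-\lambda z}\quad\mbox{in case (b)}.
\end{align*}
On the other hand, \eqref{LYb} gives $W\ge e^{-cz}-Cz^2e^{-cz}-\ve$. Since $\min\{\ve,e^{-cz}\}\le\sqrt\ve\,e^{-cz/2}$, we deduce
\[
\max\{W,0\}\ge e^{-cz}-Cz^2e^{-cz}-\sqrt\ve\,e^{-cz/2}.
\]
These inequalities and $1/c\le\eta$ prove \eqref{L1}.
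\end{proof}

\subsection{The mass deficit}
Define
\[
M(t)=\int_{s(t)}^\infty\widetilde W\,r^n\,dr,\qquad y(t)=\big(M(t)/s(t)^n\big)^2.
\]
The integral is finite by \eqref{tail}.

\begin{lem}\label{mass}
For almost every $t\in(0,T)$,
\begin{equation}\label{M1}
M'\le\ve cs^n-\int_s^\infty\big[f(Y-\widetilde W)-f(Y)\big]r^n\,dr.
\end{equation}
If $T=\infty$, then for large $t$ we have $cM/s^n=1+O(\eta)$, and almost everywhere
\begin{align}
M'&\le\ve cs^n-(\gamma+O(\eta))M,\label{M2}\\
y'&\le(2+O(\eta))\,\ve-\Big(2\gamma+\frac{2nc}s+O(\eta)\Big)y.\label{M3}
\end{align}
Moreover, if $T=\infty$, there is $\delta>0$ such that $c\ge e^{\delta t}$ and $\eta\le e^{-\delta t}$ for large $t$. In case (b), \eqref{M1}--\eqref{M3} are equalities.
\end{lem}

\begin{proof}
We have $W_t=\Delta W+f(Y)-f(Y-W)$, with $W=Y$ and $W_r=-c$ on the front. In case (b), $W$ decays exponentially in $r$, and so do its derivatives by interior estimates, locally uniformly in $t$. When we differentiate $M$, the moving endpoint contributes $-cYs^n$ and the Laplacian contributes $cs^n$. This gives \eqref{M1} with equality.

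In case (a), Lemma \ref{far}(ii) with a slightly larger $\ell$ shows that $\{W>0\}$ is bounded, locally uniformly in $t$. So $M$ is locally Lipschitz. Kato's inequality $\Delta W_+\ge\mathbf 1_{\{W>0\}}\Delta W$ then gives \eqref{M1}.

Let $T=\infty$. Since $r^n=s^n(1+z/s)^n$, Lemma \ref{layer} gives $M=(1+O(\eta))s^n/c$. As $f(1)=0$, we also have
\[
\big|f(Y-\widetilde W)-f(Y)-f(1-e^{-cz})\big|\le C\ve|\widetilde W|+K|\widetilde W-e^{-cz}|.
\]
By \eqref{G}, $\int_0^\infty f(1-e^{-cz})\,dz=\gamma/c$. Thus the integral in \eqref{M1} equals $(\gamma+O(\eta))s^n/c$. This proves \eqref{M2}, and \eqref{M3} follows from it.

By \eqref{M3}, $y'\le3\ve-\gamma y$ for large $t$, so $y$ decays exponentially. Since $c^2y\to1$, both $c$ and $s$ grow at least exponentially. Together with \eqref{logc}, this shows that $\eta$ decays exponentially.
\end{proof}

\subsection{Proof of the theorems}

\noindent{\bf Proof of Theorems \ref{thm1} (II) and \ref{thm2}.}
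If $T=\infty$, then $c\to\infty$ by Lemma \ref{low}. If $T<\infty$, then $\sup u_0=1$ and $s\to\infty$ by Lemma \ref{bd}(ii). By \eqref{R2}, $s'\le Ce^{Ct}s^n$. For $n\le1$ this keeps $s$ bounded on bounded time intervals, so $T=\infty$ when $N\le2$. This proves Theorem \ref{thm1} (II), except for the assertion about $(D_1)$.

We next show that $R$ has a finite limit, working in case (a). If $T<\infty$, this holds because $Re^{-Ct}$ is positive and nonincreasing. If $T=\infty$, take $\tau=t^{-2}$ in \eqref{R1}. By Lemma \ref{mass},
\[
s(t)-s(t-\tau)\ge t^{-2}e^{\delta(t-1)}\quad\mbox{for large }t.
\]
Hence $R'/R\le Ct^{-2}$, so $Re^{C/t}$ is eventually nonincreasing and $A$ exists. The exponential growth of $c$ and the limit \eqref{prof} are contained in Lemmas \ref{mass} and \ref{layer}.

Now assume $(D_1)$. We work in case (b) with $\ell=1$, so that $\ve=0$ and $W=w$.

Suppose first that $T=\infty$. Then $(\log M)'=-\gamma+O(\eta)$, and $\eta$ is integrable. Hence $Me^{\gamma t}$ has a limit $M_\infty\in(0,\infty)$, and
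\[
R=\frac{1+O(\eta)}{Me^{\gamma t}}\longrightarrow\frac1{M_\infty}>0.
\]
In particular $\int^\infty s's^{-n}\,dt=\infty$, which forces $n\le1$. Therefore $T<\infty$ when $N\ge3$, and the proof of Theorem \ref{thm1} is complete.

Suppose next that $T<\infty$. By \eqref{M1}, $M'\le KM$, so $M$ is bounded near $T$. By \eqref{LYb},
\[
M\ge s^n\int_0^1e^{-cz-C}\,dz\ge\frac{s^n}{C(c+1)}.
\]
Here $n\ge2$ and $s\to\infty$, so $\liminf cs^{-n}>0$. Thus $A>0$ in this case too.

Statements (i)--(iii) follow by integrating $s's^{-n}\sim Ae^{\gamma t}$, over $(0,t)$ if $N\le2$ and over $(t,T)$ if $N\ge3$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm3}.}
Here $n=0$, and $\ve\sim Be^{-\beta t}$ because $\ell<1$. Since $\eta$ is integrable, \eqref{M3} has an integrating factor $J$ with $J(t)\sim e^{2\gamma t}$. In case (b) we obtain
\[
(Jy)'=(2B+o(1))\,e^{(2\gamma-\beta)t}.
\]
If $\beta>2\gamma$, then $Jy$ eventually increases to a finite positive limit. If $\beta=2\gamma$, then $Jy\sim2Bt$. If $\beta<2\gamma$, then $Jy\sim\frac{2B}{2\gamma-\beta}e^{(2\gamma-\beta)t}$. The three formulas follow from $c\sim y^{-1/2}$.

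For arbitrary $u_0$ we work in case (a). Then $(Jy)'\le Ce^{(2\gamma-\beta)t}$, which gives the lower bounds for $c$. \hfill$\Box$

\section{Discussion}

\subsection{Analytical results}
The value $\mu=1$ separates steady retreat from finite-time blow-up in every dimension and for every reaction satisfying {\bf (H)}. At this value, a global solution develops a layer of width $1/s'$ next to the front. When the population ahead is at carrying capacity, the layer holds a deficit of about $s^{N-1}/s'$. The motion of the front conserves this deficit, while reproduction reduces it at the relative rate $\gamma$. The layer must therefore become thinner, and the front accelerates.

\subsection{Discussion and conclusions}

\subsubsection{The effect of the growth law and the initial density}
In one dimension, the sign of $\beta-2\gamma$ decides whether the initial density affects the order of the speed. For the Allee term $u(1-u)(u-\theta)$ with $0<\theta<1/2$, we have $\beta=1-\theta>\frac23-\theta=2\gamma$. So $s'\sim Ae^{\gamma t}$ with $A>0$ for all data in $\mathscr X(s_0)$. For $u(1-u)(2-u)$ we have $\beta=1<\frac43=2\gamma$, and a lower initial density reduces the exponent from $2/3$ to $1/2$.

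The computations in \cite{MES} use logistic growth and a step of height $1/2$. For every smoothing of this step in $\mathscr X(s_0)$ that satisfies $(D_{1/2})$, formula \eqref{logi} gives $s'(t)\sim e^{t/2}/\sqrt{2t}$.

\subsubsection{The effect of the dimension}
A curved front spreads the deficit over a sphere of growing area, which accelerates it further. For $N\ge3$ this can remove the population from the whole space in finite time, although the speed stays bounded as long as the front does. The supercritical singularity is different: under $(D_1)$ it forms at a finite radius.

Our results concern radial solutions with $0\le u_0\le1$ whose initial density stays above $\theta$ at infinity. We have not treated compactly supported data or the blow-up rate for $\mu>1$. In view of the transverse instability found in \cite{TS}, non-radial fronts may behave differently.

\begin{thebibliography}{99}

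\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, {\it Adv. Math.} 30 (1978), 33--76.

\bibitem{BH} T. Blore and B. Hambly, A transform approach to the supercooled Stefan problem, arXiv:2609.24297.

\bibitem{BHM} T. T. H. Bui, P. van Heijster and R. Marangell, Stability of asymptotic waves in the Fisher--Stefan equation, arXiv:2402.10361.

\bibitem{CCP} M. J. C\'aceres, J. A. Carrillo and B. Perthame, Analysis of nonlinear noisy integrate \& fire neuron models: blow-up and steady states, {\it J. Math. Neurosci.} 1 (2011), Art. 7.

\bibitem{CDN} H. Cao, Y. Du and W. Ni, Convergence to a receding wave in a monostable free boundary problem, arXiv:2510.00715.

\bibitem{DNS} F. Delarue, S. Nadtochiy and M. Shkolnikov, Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness, {\it Probab. Math. Phys.} 3 (2022), 171--213.

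\bibitem{DuLin} Y. Du and Z. Lin, Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary, {\it SIAM J. Math. Anal.} 42 (2010), 377--405.

\bibitem{DuLou} Y. Du and B. Lou, Spreading and vanishing in nonlinear diffusion problems with free boundaries, {\it J. Eur. Math. Soc.} 17 (2015), 2673--2724.

\bibitem{DMZ} Y. Du, H. Matsuzawa and M. Zhou, Sharp estimate of the spreading speed determined by nonlinear free boundary problems, {\it SIAM J. Math. Anal.} 46 (2014), 375--396.

\bibitem{EFS} C. Elbar, A. Fern\'andez-Jim\'enez and F. Santambrogio, A Li--Yau and Aronson--B\'enilan approach for the Keller--Segel system with critical exponent, arXiv:2512.17772.

\bibitem{EMS} M. El-Hachem, S. W. McCue and M. J. Simpson, Invading and receding sharp-fronted travelling waves, {\it Bull. Math. Biol.} 83 (2021), Paper No. 35.

\bibitem{Fa} N. T. Fadai, Semi-infinite travelling waves arising in a general reaction-diffusion Stefan model, {\it Nonlinearity} 34 (2021), 725--743.

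\bibitem{FP} A. Fasano and M. Primicerio, New results on some classical parabolic free-boundary problems, {\it Quart. Appl. Math.} 38 (1981), 439--460.

\bibitem{HV} M. A. Herrero and J. J. L. Vel\'azquez, Singularity formation in the one-dimensional supercooled Stefan problem, {\it European J. Appl. Math.} 7 (1996), 119--150.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, {\it Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, {\it Acta Math.} 156 (1986), 153--201.

\bibitem{MES} S. W. McCue, M. El-Hachem and M. J. Simpson, Traveling waves, blow-up, and extinction in the Fisher--Stefan model, {\it Stud. Appl. Math.} 148 (2022), 964--986; arXiv:2103.02812.

\bibitem{RX} R. Ricci and W. Xie, On the stability of some solutions of the Stefan problem, {\it European J. Appl. Math.} 2 (1991), 1--15.

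\bibitem{Sh} B. Sherman, A general one-phase Stefan problem, {\it Quart. Appl. Math.} 28 (1970), 377--382.

\bibitem{SM} M. J. Simpson and S. W. McCue, Fisher--KPP-type models of biological invasion: open source computational tools, key concepts and analysis, arXiv:2403.01667.

\bibitem{TS} A. K. Y. Tam and M. J. Simpson, Pattern formation and front stability for a moving-boundary model of biological invasion and recession, arXiv:2207.03053.

\end{thebibliography}

\end{document}
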